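\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}

\title{Chow stability of complete intersections at every level\\ and the slope inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a very general complete intersection of positive dimension and degree at least three is Chow stable in all of its Veronese embeddings. It follows that the slope inequality conjectured by Barja and Stoppino holds, in every dimension and codimension, for any fibration whose general fibre is a general complete intersection of general type. In contrast, we construct smooth canonically embedded surfaces which are Chow unstable, and fibrations in these surfaces for which the inequality fails.
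\end{abstract}

\section{Introduction and discussion of the results}

All varieties are complex. Let $V$ be a normal projective variety of dimension $n+1$ and let $g\colon V\to B$ be a fibration over a smooth curve, with general fibre $F$. Following Barja and Stoppino \cite{BS1}, a $\Q$-Cartier Weil divisor $L$ on $V$ is called \emph{$g$-positive} if
\begin{equation}\label{positive}
L^{n+1}\geq (n+1)\,\frac{L_{|F}^{\,n}}{h^0(F,L_{|F})}\,\deg g_*\cO_V(L).
\end{equation}
For the relative canonical divisor this is the \emph{slope inequality}
\begin{equation}\label{slope}
K_g^{n+1}\geq (n+1)\,\frac{K_F^{\,n}}{p_g(F)}\,\deg g_*\omega_g ,
\end{equation}
which for $n=1$ is the theorem of Xiao and Cornalba--Harris. It was conjectured in \cite{BS1} to hold in all dimensions when $K_g$ is relatively nef and $F$ is canonically polarized and mildly singular. Hu and Zhang \cite{HZ} found counterexamples for every $n\geq 2$, so the problem is to decide for which fibres it is true.

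Barja and Stoppino studied (\ref{positive}) and (\ref{slope}) when $V$ is a hypersurface \cite{BS2} or a complete intersection \cite{BS3} in a projective bundle over $B$. In that situation all the invariants can be computed. A fibration whose \emph{general} fibre is a complete intersection need not be of this form: the hyperplane class may cease to be very ample, or even Cartier, along the special fibres. The tool for arbitrary special fibres is the theorem of Cornalba--Harris \cite{CH} and Bost \cite{Bost}, which deduces (\ref{positive}) from the Chow semistability of $(F,L_{|F})$. For a complete intersection of multidegree $(d_1,\dots,d_c)$ in $\pr^{n+c}$ we have
\[
\omega_F\cong\cO_F(a),\qquad a=d_1+\dots+d_c-n-c-1 .
\]
Thus what is needed is the semistability of one prescribed Veronese embedding of $F$.

Let $X$ be a reduced subscheme of pure dimension of a projective space. We say that $X$ is \emph{(semi)stable at level $h$} if its image under the $h$-th Veronese map is Chow (semi)stable in its linear span. For a complete intersection of positive dimension this is the embedding by the complete linear system $|\cO_X(h)|$.

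In arbitrary dimension, the known results concern the two ends of the range of $h$. At level one, smooth hypersurfaces of degree at least three are stable \cite{MFK}, and semistability passes to proper intersections \cite{Ferretti}. At the other end, a polarized manifold with a K\"ahler metric of constant scalar curvature and finite automorphism group is stable at all sufficiently large levels \cite{Donaldson}. This gives no information at the level $h=a$. Our main result treats all levels.

\begin{theorem}\label{main}
Fix $n,c\geq 1$ and $d_1,\dots,d_c\geq 2$ with $d_1\cdots d_c\geq 3$. For $h\geq 1$, let $U_h$ be the set of smooth complete intersections $X\subset\pr^{n+c}$ of multidegree $(d_1,\dots,d_c)$ which are Chow stable with respect to $\cO_X(h)$.
\begin{enumerate}
\item For every $h\geq1$ the set $U_h$ is Zariski open and dense. In particular a very general $X$ is stable at all levels.
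\item If $d_1=\dots=d_c=d$, every $U_h$ contains all the diagonal complete intersections
\[
\sum_{i=0}^{n+c}a_{ji}\,x_i^d=0\qquad (j=1,\dots,c)
\]
for which no maximal minor of $(a_{ji})$ vanishes.
\end{enumerate}
\end{theorem}

The second part covers Fermat hypersurfaces and all smooth intersections of two quadrics. The theorem is a counterpart to the instability theorem of \cite{BS2}, which says that the fibres of a relative hypersurface of negative self-intersection are unstable at all levels. For fibrations it has the following consequence, in which nothing is assumed about the special fibres.

\begin{theorem}\label{fibrations}
With the notation above, let $g\colon V\to B$ be a fibration with $V$ normal and projective.
\begin{enumerate}
\item Let $L$ be a relatively nef $\Q$-Cartier Weil divisor. If the general fibre $F$ belongs to $U_h$ and $\cO_F(L)\cong\cO_F(h)$, then $L$ is $g$-positive.
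\item Suppose that $a\geq1$, that the general fibre belongs to $U_a$, and that $K_g$ is $\Q$-Cartier and relatively nef. Then the slope inequality \eqref{slope} holds.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{main} from a general statement on cyclic covers.

\begin{theorem}\label{cyclic}
Let $Y\subset\pr^N$ be an arithmetically Cohen--Macaulay variety of dimension $n\geq1$. Let $f$ be a form of degree $d\geq2$ which cuts a reduced divisor $D$ on $Y$, and let $X\subset\pr^{N+1}$ be the cover of $Y$ defined by $y^d=f$.
\begin{enumerate}
\item If $Y$ and $D$ are semistable at levels $1,\dots,h$, then so is $X$.
\item Suppose in addition that $D$ is stable at level one, and that every action of a connected linear algebraic group on $X$ is trivial. Then $X$ is stable at levels $1,\dots,h$.
\end{enumerate}
\end{theorem}

Let us describe the argument. By Kempf's theorem \cite{Kempf} it suffices to test filtrations of $H^0(X,\cO_X(h))$ which are invariant under the Galois group. To such a filtration we attach one number $\gamma$, the difference between its asymptotic mean weights on $X$ and on $D$. We then bound the mean weight at level $h$ in two ways. The decomposition into characters compares $X$ with $Y$. Restriction to the hyperplane $y=0$ compares $X$ with $D$ and with $X$ itself at level $h-1$. The two error terms are multiples of $\gamma$ with opposite signs, so one of the two bounds always proves semistability.

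Both the use of symmetry and the induction through covers have precedents. Kempf's theorem was applied to curves with automorphisms by Alper, Fedorchuk and Smyth \cite{AFS}, to prove the finite Hilbert stability of general canonical curves. Cyclic covers were used for K\"ahler--Einstein metrics and K-stability in \cite{AGP,Zhuang}. The closest work is that of Campo, DeVleming and Duarte Guerreiro \cite{CDD}, who prove that a general Fano complete intersection of degree at least three is K-stable. Our induction on dimension and codimension follows the same scheme as theirs. K-stability, however, is an asymptotic condition and gives no information at a given level. The inductive step at a fixed level is the new point here.

\medskip
One might hope that (\ref{slope}) holds whenever $F$ is smooth and $\omega_F$ is very ample. This is already false for surfaces.

\begin{theorem}\label{counter}
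For every $n\geq2$ there are fibrations $g\colon V\to B$, with $V$ smooth of dimension $n+1$ and $K_g$ ample, whose general fibre $F$ has very ample canonical bundle and for which \eqref{slope} fails. The canonical embedding of $F$ is Chow unstable, and $p_g(F)$ can be taken arbitrarily large.
\end{theorem}

\begin{remark}
We do not prove that $U_h$ contains \emph{every} smooth complete intersection. Semistability at all levels implies K-semistability \cite{RT}, so that statement would contain the semistable form of the conjecture that all smooth Fano complete intersections of degree at least three are K-stable \cite[Conjectures 1.1 and 1.2]{CDD}.
\end{remark}

\section{Inequalities for the weights of a filtration}

\subsection{The numerical criterion}

Let $W\neq0$ be a finite dimensional vector space with a finite decreasing filtration $F^\lambda W$, $\lambda\in\Z$. We put
\[
\wt(W)=\sum_\lambda\lambda\dim (F^\lambda W/F^{\lambda+1}W),\qquad \mu(W)=\frac{\wt(W)}{\dim W}.
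\]
The \emph{weights} of $W$ are the integers $\lambda$ with $F^\lambda W\neq F^{\lambda+1}W$, and the filtration is \emph{trivial} if there is only one of them. Subspaces and quotients always carry the induced filtrations. We use three elementary properties.
\begin{itemize}
\item[(W1)] The function $\wt$ is additive in short exact sequences.
\item[(W2)] If $W=\bigoplus W_i$, then $\wt(W)\geq\sum\wt(W_i)$. Equality holds if every $F^\lambda W$ is the sum of its intersections with the $W_i$.
\item[(W3)] Let $W'\to W$ be an injection of filtered spaces which sends $F^\lambda$ into $F^{\lambda-k}$, where $k\geq0$. If all weights of $W$ and $W'$ lie in $[-M,M]$, then
\[
\mu(W)\geq\mu(W')-k-2M\Bigl(1-\frac{\dim W'}{\dim W}\Bigr).
\]
\end{itemize}

A \emph{filtration} of a graded algebra $A=\bigoplus_{m\geq0}A_m$ consists of filtrations of the $A_m$ such that $F^\lambda A_m\cdot F^{\lambda'}A_{m'}\subset F^{\lambda+\lambda'}A_{m+m'}$, and such that the weights of $A_m$ lie in $[-Cm,Cm]$ for some integer $C$. Its asymptotic mean weight is
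\[
e(A)=\liminf_{m\to\infty}\frac{\mu(A_m)}{m}.
\]

Let $A$ be the homogeneous coordinate ring of a reduced subscheme $Z\subset\pr(A_1)$ of pure dimension. Mumford's computation of the weight of the Chow form \cite[Theorem 2.9 and Proposition 2.11]{Mumford} gives the following criterion.

\begin{theorem}[Mumford]\label{HM}
The scheme $Z$ is Chow semistable if and only if $\mu(A_1)\leq e(A)$ for every filtration of $A$. It is Chow stable if and only if, in addition, equality forces the filtration of $A_1$ to be trivial.
\end{theorem}

The criterion is usually stated for the filtrations generated by $A_1$, which are those defined by one-parameter subgroups. This makes no difference, because any filtration contains the one generated by its part of degree one, and so has at least as large a value of $e(A)$. If $R$ is the homogeneous coordinate ring of $X$, stability at level $h$ is tested on the Veronese ring $A=R^{(h)}=\bigoplus_m R_{mh}$.

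\begin{lemma}[Kempf]\label{kempf}
Let $\Gamma$ be a group of graded automorphisms of $A$. To prove semistability by Theorem \ref{HM} it suffices to consider filtrations which are $\Gamma$-invariant on $A_1$. The same holds for stability, provided that the stabilizer of $Z$ in $PGL(A_1)$ is finite.
\end{lemma}

\begin{proof}
Let $v$ be the Chow form of $Z$ and let $O$ be the closed orbit in the closure of $SL(A_1)\cdot v$. If $Z$ is unstable, or if it has finite stabilizer and is not stable, then $v\notin O$. By \cite[Theorem 3.4 and Corollary 3.5]{Kempf} there are optimal one-parameter subgroups driving $v$ into $O$. They all define the same flag of $A_1$, and this flag depends equivariantly on $v$. It is unchanged when $v$ is multiplied by a scalar, so it is fixed by $\Gamma$. Since the limit of $v$ exists, the corresponding non-trivial filtration satisfies $\mu(A_1)\geq e(A)$, and the inequality is strict if $O=\{0\}$.
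\end{proof}

\begin{remark}\label{veronese}
The space of forms of degree $h$ on $\pr^n$ is an irreducible $SL_{n+1}$-module, so it has no non-trivial invariant filtration. Hence $\pr^n$ is semistable at every level, as Kempf observed.
\end{remark}

\subsection{Restriction to a hyperplane}

\begin{assumption}\label{ass}
Let $R$ be the homogeneous coordinate ring of an arithmetically Cohen--Macaulay variety of dimension $n\geq1$. Let $0\neq y\in R_1$ and put $\bar R=R/yR$. We fix $h\geq1$ and a filtration of $R^{(h)}$. It induces a filtration of $\bar R^{(h)}$, and we write
\[
e=e(R^{(h)}),\qquad \bar e=e(\bar R^{(h)}),\qquad \gamma=e-\bar e .
\]
\end{assumption}

For a rational number $\tau\in[0,1]$ we define
\[
\Phi(\tau)=\lim_{m\to\infty}\frac1m\,\mu\bigl(y^{\tau mh}R_{(1-\tau)mh}\bigr),
\]
where $m$ runs through the integers with $\tau mh\in\Z$. The existence of the limit is shown in the proof below. In particular $\Phi(0)=e$.

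\begin{proposition}\label{key}
For every rational $\tau\in[0,1]$ we have $\Phi(\tau)\leq e+n\tau\gamma$.
\end{proposition}

We prove this by showing that $\Phi$ is concave and bounding its derivative at the origin. The second step filters by the order of vanishing along $y=0$, as in \cite{AZ}.

\begin{proof}
\emph{Step 1.} We claim that, for all rational $t,\tau\in[0,1]$,
\begin{equation}\label{concave}
\Phi(t\tau)\geq(1-t)\,\Phi(0)+t\,\Phi(\tau).
\end{equation}
Let $\nu$ be the $\Z^n$-valued valuation given by an admissible flag at a smooth point, and let $\Delta$ be the Okounkov body of $R$. Suppose that $\tau<1$. The spaces $y^{\tau mh}R_{(1-\tau)mh}$ form a filtered algebra, isomorphic to a Veronese subring of $R$. For $b\in\mathbb R$ let $\Delta_\tau^b\subset\Delta$ be the closure of the set of points $\nu(s)/\deg s$, where
\[
0\neq s\in R_{(1-\tau)mh},\qquad y^{\tau mh}s\in F^{\lceil bm\rceil}R_{mh},\qquad m>0 .
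\]
Put $G_\tau(u)=\sup\{b: u\in\Delta^b_\tau\}$ for $u$ in the interior of $\Delta$. By the theorem of Boucksom and Chen \cite[Theorem 1.11]{BC}, the weights of $y^{\tau mh}R_{(1-\tau)mh}$, divided by $m$, become equidistributed with respect to the image under $G_\tau$ of the normalized Lebesgue measure of $\Delta$. Thus $\Phi(\tau)$ exists and is the mean value of $G_\tau$. The limit $\Phi(1)$ exists because the weight of $y^{mh}$ is superadditive in $m$.

Let $t=p/q$ and $\tau<1$, and let $u\in\Delta_0^b\cap\Delta_\tau^{b'}$. Take sections $s$ and $s'$ as in the definitions of these two sets, with normalized valuations close to $u$. After passing to powers we may assume that they correspond to the same $m$. The product $s^{q-p}(y^{\tau mh}s')^p$ has weight at least $qm\bigl((1-t)b+tb'\bigr)$, and the normalized valuation of $s^{q-p}s'^{\,p}$ is a convex combination of those of $s$ and $s'$. Hence $u\in\Delta_{t\tau}^{(1-t)b+tb'}$. This gives $G_{t\tau}\geq(1-t)G_0+tG_\tau$, and (\ref{concave}) follows by integration. For $\tau=1$, inequality (\ref{concave}) holds because multiplication by $y^{tmh}$ raises all weights by at least the weight of $y^{tmh}$.

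\smallskip
\emph{Step 2.} Fix a rational $\tau\in(0,1)$. The quotient $R_{mh}/y^{\tau mh}R_{(1-\tau)mh}$ is an iterated extension of the spaces
\[
Q_i=y^iR_{mh-i}/y^{i+1}R_{mh-i-1}\cong\bar R_{mh-i},\qquad 0\leq i<\tau mh .
\]
Since $R$ is Cohen--Macaulay of dimension at least two, some $x\in R_1$ is a non-zero-divisor on $\bar R$. Let $k=\lceil i/h\rceil$, so that $k\leq\tau m+1$. Multiplication by $y^ix^{kh-i}\in R_{kh}$ is an injection $\bar R_{(m-k)h}\to Q_i$ which sends $F^\lambda$ into $F^{\lambda-Ck}$. The ratio of the dimensions of these two spaces tends to $1$ as $m\to\infty$, uniformly in $i$. By (W3) and $|\bar e|\leq C$ we get, again uniformly in $i$,
\[
\mu(Q_i)\geq(m-k)\,\bar e-Ck-o(m)\geq m(\bar e-2C\tau)-o(m).
\]
The ratio $\dim R_{(1-\tau)mh}/\dim R_{mh}$ tends to $(1-\tau)^n$. So (W1) gives
\[
e\geq(1-\tau)^n\,\Phi(\tau)+\bigl(1-(1-\tau)^n\bigr)(\bar e-2C\tau),
\]
and therefore
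\[
\limsup_{\tau\to0}\frac{\Phi(\tau)-e}{\tau}\leq n\gamma .
\]
By (\ref{concave}), for $t,\tau\in(0,1]$ we have $(\Phi(\tau)-e)/\tau\leq(\Phi(t\tau)-e)/(t\tau)$. We conclude by letting $t\to0$.
\end{proof}

We also need a bound on the Hilbert function.

\begin{lemma}\label{hilbert}
Suppose that $\dim R_1\geq n+2$, and let $p=\dim\bar R_h/\dim R_h$. Then $ph>n(1-p)$.
\end{lemma}

\begin{proof}
The ring $R$ is a free module over a polynomial ring in $n+1$ linear forms. A generator of degree $k\leq h$ contributes $\binom{h-k+n}{n}$ to $\dim R_h$, and $\frac{h-k}{h-k+n}$ times as much to $\dim R_{h-1}$. This ratio is at most $h/(h+n)$, and it is strictly smaller if $k>0$. By hypothesis there is a generator of degree one. Hence $1-p=\dim R_{h-1}/\dim R_h<h/(h+n)$, which is the assertion.
\end{proof}

\section{Stability results}

\subsection{Cyclic covers}

\begin{proof}[Proof of Theorem \ref{cyclic}]
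Let $S$ be the homogeneous coordinate ring of $Y$, and put
\[
R=S[y]/(y^d-f)=\bigoplus_{j=0}^{d-1}y^jS .
\]
As $D$ is reduced, the polynomial $y^d-f$ is Eisenstein at a minimal prime of $fS$. So $R$ is a Cohen--Macaulay domain, and it is the homogeneous coordinate ring of $X$. The ring $\bar R=R/yR=S/fS$ is Cohen--Macaulay and generically reduced, so it is the homogeneous coordinate ring of $D$. The group of $d$-th roots of unity acts on $R$ by rescaling $y$. We call a filtration of $R^{(h)}$ \emph{invariant} if it is so on $R_h$. By Lemma \ref{kempf} it is enough to prove the following.

\begin{quote}
$(*_h)$ Every invariant filtration of $R^{(h)}$ satisfies $\mu(R_h)\leq e$. If $D$ is stable at level one, equality forces the filtration of $R_h$ to be trivial.
\end{quote}
We argue by induction on $h$, with the notation of Assumption \ref{ass}.

\smallskip
\emph{First bound.} We claim that
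\begin{equation}\label{character}
\mu(y^jS_{h-j})\leq\Phi(j/h)\qquad\text{for }0\leq j\leq h .
\end{equation}
For $j=h$ this follows from the multiplicativity of the filtration. For $j<h$ consider the filtered subalgebra $T\subset R^{(h)}$ with $T_m=y^{jm}S_{(h-j)m}$. It is isomorphic to $S^{(h-j)}$. As $Y$ is semistable at level $h-j$, we have $\mu(T_1)\leq e(T)$. Now
\[
y^{jm}R_{(h-j)m}=\bigoplus_{l=0}^{d-1}y^{jm+l}S_{(h-j)m-l}.
\]
Choose $0\neq x\in S_1$. Multiplication by the fixed element $y^{jd+l}x^{(h-j)d-l}\in R_{dh}$ embeds $T_{m-d}$ in the $l$-th summand, and the ratio of the dimensions tends to $1$. By (W3) and (W2) we get $\Phi(j/h)\geq e(T)$, which proves (\ref{character}).

The eigenspaces of $R_h$ are the $y^jS_{h-j}$ with $0\leq j\leq\min(h,d-1)$. Put $q_j=\dim S_{h-j}/\dim R_h$ for these $j$. Since the filtration is invariant, equality holds in (W2). By (\ref{character}) and Proposition \ref{key},
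\begin{equation}\label{first}
\mu(R_h)=\sum_jq_j\,\mu(y^jS_{h-j})\leq e+\alpha\gamma,\qquad\text{where}\quad \alpha=\frac nh\sum_j jq_j>0 .
\end{equation}

\emph{Second bound.} Since $D$ is semistable at level $h$, we have
\begin{equation}\label{onD}
\mu(\bar R_h)\leq\bar e=e-\gamma .
\end{equation}
Moreover
\begin{equation}\label{onX}
\mu(yR_{h-1})\leq\Phi(1/h)\leq e+\frac{n\gamma}{h}.
\end{equation}
Here the second inequality is Proposition \ref{key}. The first follows from multiplicativity if $h=1$. If $h\geq2$ it is $(*_{h-1})$, applied to the algebra $\bigoplus_my^mR_{(h-1)m}\cong R^{(h-1)}$, whose filtration is invariant. From the exact sequence $0\to yR_{h-1}\to R_h\to\bar R_h\to0$ we obtain, with $p$ as in Lemma \ref{hilbert},
\begin{equation}\label{second}
\mu(R_h)=p\,\mu(\bar R_h)+(1-p)\,\mu(yR_{h-1})\leq e-\beta\gamma,\qquad\text{where}\quad\beta=p-\frac{n(1-p)}{h}.
\end{equation}
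As $\dim R_1=\dim S_1+1\geq n+2$, Lemma \ref{hilbert} gives $\beta>0$.

If $\gamma\leq0$, then (\ref{first}) shows that $\mu(R_h)\leq e$. If $\gamma\geq0$, then (\ref{second}) does. This proves the first assertion of $(*_h)$.

\smallskip
\emph{The case of equality.} Suppose that $D$ is stable at level one and that $\mu(R_h)=e$. Then $\gamma=0$ by (\ref{first}) and (\ref{second}), and all the inequalities in (\ref{onD}) and (\ref{onX}) are equalities.

If $h=1$, the stability of $D$ shows that $e$ is the only weight of $\bar R_1$. It is also the weight of $y$, so the filtration of $R_1$ is trivial.

Let $h\geq2$. By $(*_{h-1})$ the only weight of $yR_{h-1}$ is $e$, which is therefore an integer. Since $R$ is generated in degree one, all weights of $y^mR_{(h-1)m}$ are at least $me$. If the filtration of $R_h$ is not trivial, there is a non-zero $s\in F^{e+1}R_h$. For $m=4k$ consider the subspace
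\[
s^k\cdot (y^h)^k\cdot y^{2k}R_{2k(h-1)}\ \subset\ y^mR_{(h-1)m};
\]
the inclusion holds because $h\geq2$. Its weights are at least $me+k$, and its dimension is asymptotically $2^{-n}$ times that of $y^mR_{(h-1)m}$. Hence $\Phi(1/h)\geq e+2^{-n-2}$, which contradicts (\ref{onX}). So the filtration of $R_h$ is trivial.
\end{proof}

\subsection{Complete intersections}

The induction starts in dimension zero.

\begin{lemma}\label{points}
Let $c\geq1$ and $d_1,\dots,d_c\geq2$, and let $Z\subset\pr^c$ be defined by $x_j^{d_j}=x_0^{d_j}$ for $j=1,\dots,c$. Then $Z$ is semistable at every level. If $d_1\cdots d_c\geq3$, it is stable at level one.
\end{lemma}

\begin{proof}
The Chow form of a sum of cycles is the product of their Chow forms, so Hilbert--Mumford weights are additive. Therefore a sum of (semi)stable cycles is (semi)stable, and a cycle is (semi)stable if a positive multiple of it is. In $\pr^N$, any $N+1$ independent points form a semistable cycle, and any $N+2$ points in general position form a stable one \cite[Chapter 3]{MFK}.

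The group $\Gamma=\prod_j\Z/d_j\Z$ acts linearly on the span of each Veronese image of $Z$, and transitively on $Z$. Choose a subset $I\subset Z$ whose image is a basis of this span. The cycle $\sum_{\sigma\in\Gamma}\sigma(I)$ is semistable and is a positive multiple of $Z$. This proves the first assertion.

For the second, the same averaging reduces us to finding $c+2$ points of $Z$ in general position in $\pr^c$. If $c=1$, any three points will do. If $c\geq2$, choose $d_j$-th roots of unity $\zeta_j\neq1$. Let $P_0=(1,\dots,1)$, let $P_j$ be obtained from $P_0$ by setting $x_j=\zeta_j$, and let $P=(1,\zeta_1,\dots,\zeta_c)$. The vectors $P_0,\dots,P_c$ form a basis, and in the relation $P=P_1+\dots+P_c-(c-1)P_0$ no coefficient vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The tuples $(f_1,\dots,f_c)$ defining a smooth complete intersection form an irreducible variety. Over it the spaces $R_h$ form a vector bundle and the Veronese images form a flat family. Hence semistability and stability at a given level are open conditions.

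Fix $h$. We prove by induction on $n+c$, allowing $n=0$ or $c=0$, that the general complete intersection is semistable at levels $1,\dots,h$, and that, if its degree is at least three, it is stable at level one when $n=0$ and at levels $1,\dots,h$ when $n\geq1$. By openness it suffices to find one example in each case. For $c=0$ we use Remark \ref{veronese}, and for $n=0$ we use Lemma \ref{points}.

Let $n,c\geq1$, and take general forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$ on $\pr^{n+c-1}$. The induction hypothesis applies to the smooth complete intersections
\[
Y=\{f_1=\dots=f_{c-1}=0\},\qquad D=\{f_1=\dots=f_c=0\},
\]
of dimensions $n$ and $n-1$. The cyclic cover
\[
X=\{f_1=\dots=f_{c-1}=y^{d_c}-f_c=0\}\subset\pr^{n+c}
\]
is a smooth complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_c)$. It is semistable at levels $1,\dots,h$ by Theorem \ref{cyclic}. Suppose that its degree is at least three. Then $D$, which has the same degree, is stable at level one. Moreover, connected linear algebraic groups act trivially on $X$. For $n=1$ this holds because the genus is positive. For $n\geq2$ such a group preserves $\cO_X(1)$, and the group of projective automorphisms of $X$ is finite \cite{Benoist}. So $X$ is stable at levels $1,\dots,h$. This proves (1).

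For (2) we run the same induction on diagonal complete intersections with non-zero maximal minors, all of which are smooth. Row operations remove the last variable from all equations but the last one. Then $X$ is a cyclic cover as above, and $Y$ and $D$ are again diagonal with non-zero maximal minors. For $n=0$, row operations and a rescaling of the variables give the equations of Lemma \ref{points}.
\end{proof}

\begin{remark}
By Zhang's theorem \cite{Zhang}, a complete intersection which lies in every $U_h$, for instance a Fermat hypersurface, carries a balanced metric on $\cO_X(h)$ for every $h\geq1$.
\end{remark}

\section{Applications to fibred varieties}

\subsection{The slope inequality}

We recall the passage from stability to positivity \cite{CH,Bost}; see also \cite{BS1,CTV}. We include the proof, since our divisors need not be Cartier.

\begin{proposition}[Cornalba--Harris, Bost]\label{CHB}
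Let $g\colon V\to B$ be a fibration with $V$ normal and projective, and let $L$ be a relatively nef $\Q$-Cartier Weil divisor. Suppose that the general fibre $F$ is smooth, and that $|L_{|F}|$ embeds it as a Chow semistable variety. Then $L$ is $g$-positive.
\end{proposition}

\begin{proof}
Inequality (\ref{positive}) is unchanged if we add fibres to $L$. After adding enough of them, a multiple of $L$ has only vertical base locus, so we may assume that $L$ is nef. Put $\cE_m=g_*\cO_V(mL)$. By Riemann--Roch on $B$ and asymptotic Riemann--Roch on $V$, for $m$ sufficiently divisible we have
\[
\deg\cE_m\leq h^0(V,mL)+O(m^n)=\frac{L^{n+1}}{(n+1)!}\,m^{n+1}+o(m^{n+1}).
\]
Let $A$ be the homogeneous coordinate ring of a general fibre. The Harder--Narasimhan filtration of $\cE_1$, indexed by its slopes, induces a filtration of $A_1$ with $\mu(A_1)=\deg\cE_1/\rk\cE_1$. Consider the filtration of $A$ that it generates. Its weights are rational, which is harmless in Theorem \ref{HM}, and by adding more fibres we may assume that all slopes of $\cE_1$ are non-negative.

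Minimal slopes are additive under tensor products in characteristic zero. Hence $\dim F^\lambda A_m$ is at most the rank of the largest subsheaf of $\cE_m$ of minimal slope at least $\lambda$. For $m\gg0$ we have $\dim A_m=\rk\cE_m$, and so $\wt(A_m)\leq\deg\cE_m$. Theorem \ref{HM} now gives
\[
\frac{\deg\cE_1}{\rk\cE_1}\leq e(A)\leq\frac{L^{n+1}}{(n+1)\,L_{|F}^{\,n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibrations}]
The first part follows from Proposition \ref{CHB} and the definition of $U_h$. For the second, take $L=K_g$ and $h=a$.
\end{proof}

\begin{remark}
If $n\geq2$, it is enough that \emph{one} scheme-theoretic fibre, polarized by $L$, be isomorphic to $(X,\cO_X(h))$ with $X\in U_h$. Indeed $H^1(X,\cO_X(h))=0$, so the sections extend to the nearby fibres, and very ampleness and Chow stability are open conditions. For example, (\ref{slope}) holds for every fibration with $K_g$ $\Q$-Cartier and relatively nef which has a Fermat hypersurface of general type among its fibres.
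\end{remark}

\subsection{Unstable canonical surfaces}

The surfaces in our example are fibred in plane quartics and lie on the Castelnuovo line $K^2=3p_g-7$.

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose first that $n=2$. Let $\cM$ be a very ample line bundle of degree $b$ on a smooth curve $B$, and let $m\geq3$. On $\Sigma=\pr^1\times B$ put
\[
\cN=\cO_{\pr^1}(m)\boxtimes\cM,\qquad\cE=\cN^5\oplus\cN^2\oplus\cN .
\]
Let $\pi\colon\pr=\pr_\Sigma(\cE)\to\Sigma$ be the bundle of quotients. For $i=5,2,1$ let $z_i\in H^0(\cO_\pr(1)\otimes\pi^*\cN^{-i})$ be the relative coordinates. The linear system $|\cO_\pr(4)\otimes\pi^*\cN^{-8}|$ contains the sections
\[
z_2^4,\qquad z_1^3z_5,\qquad u\,z_5^4\quad\text{for }u\in H^0(\Sigma,\cN^{12}).
\]
Its base locus is thus contained in the section $z_2=z_5=0$. A general member $V$ is smooth along this section, because $z_1^3z_5$ occurs in its equation with a non-zero constant coefficient. It is smooth elsewhere by Bertini's theorem. All fibres of $V\to\Sigma$ are plane quartics, so $V$ is connected. Let $g\colon V\to B$ be the projection.

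As $\det\cE=\cN^8$, adjunction gives $\omega_{V/\Sigma}=\cO_V(1)$, whose direct image on $\Sigma$ is $\cE$. Hence $\omega_g$ is the restriction to $V$ of the tautological bundle of
\[
\cE\otimes\omega_{\Sigma/B}=\bigoplus_{i\in\{1,2,5\}}\cO_{\pr^1}(im-2)\boxtimes\cM^i .
\]
For $m\geq3$ the summands are very ample. So $\omega_g$ is very ample, and so is $\omega_F$. The same formula gives
\[
p_g(F)=\sum_i(im-1)=8m-3,\qquad\deg g_*\omega_g=b\sum_i i(im-1)=b\,(30m-8).
\]
Let $H$, $N$ and $K$ be the classes of $\cO_\pr(1)$, $\cN$ and $\omega_{\Sigma/B}$, and let $\ell$ be the class of a fibre of $\Sigma\to B$. Then
\[
\pi_*H^2=1,\qquad\pi_*H^3=8N,\qquad\pi_*H^4=47N^2,
\]
while $N^2=2mb$, $KN=-2b$, $K^2=0$, $N\ell=m$ and $K\ell=-2$. It follows that
\begin{align*}
K_g^3&=(H+K)^3(4H-8N)=124N^2+72KN=b\,(248m-144),\\
K_F^2&=(H+K)^2(4H-8N)\,\ell=24N\ell+8K\ell=24m-16 .
\end{align*}
Therefore
\[
p_g(F)\,K_g^3-3K_F^2\deg g_*\omega_g=-8b\,(22m^2-15m-6)<0,
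\]
and (\ref{slope}) fails.

To increase the dimension, replace $V$ by $V\times C$, where $C$ is a smooth plane quartic. The hypotheses on ampleness and very ampleness are preserved, and so are the two numbers
\[
\frac{K_g^{n+1}}{(n+1)K_F^{\,n}}\qquad\text{and}\qquad\frac{\deg g_*\omega_g}{p_g(F)}.
\]
Hence (\ref{slope}) fails for every $n\geq2$. In each case the canonical embedding of the general fibre is Chow unstable, by Proposition \ref{CHB}.
\end{proof}

\begin{remark}
For $n=2$ and $m=3$ the fibre is a smooth canonical surface of degree $56$ in $\pr^{20}$. Inequality (\ref{slope}) would require $K_g^3\geq8\deg g_*\omega_g$, whereas $K_g^3=600\,b$ and $\deg g_*\omega_g=82\,b$.
\end{remark}

\end{document}
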